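\documentclass[a4paper,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\renewcommand*{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Chf}{\mathsf{Ch}^{\mathrm f}}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\sE}{\mathsf E}
\newcommand{\bc}{\mathbf c}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\iP}{\mathscr P}
\newcommand{\Sy}{\mathbb S}
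\newcommand{\cc}{\circledcirc}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sSeq}{\mathsf{sSeq}}
\newcommand{\bSeq}{\mathbf{sSeq}}
\newcommand{\Op}{\mathsf{Op}}
\newcommand{\bOp}{\mathbf{Op}}
\newcommand{\Pcoalg}{\mathcal P\text{-}\mathsf{coalg}}
\newcommand{\Coalg}{\mathbf{Coalg}_{\mathscr P}(\mathbf D)}
\newcommand{\loc}{[\mathsf W^{-1}]}
\newcommand{\coEnd}{\mathrm{coEnd}}
\newcommand{\PS}{\mathrm P_{\Sigma}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\Str}{Str}

\title[Rectification of homotopy coherent coalgebras]{A short proof of rectification for homotopy coherent coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18N70, 18M60, 18N40, 18N60, 16T15}

\begin{document}

\begin{abstract}
A theorem of Petersen, Roca i Lucio and Yalin states that, over a field, dg coalgebras over a cofibrant dg operad present the $\infty$-category of homotopy coherent coalgebras. We give a short proof, with no induction over the cells of the operad. By the approximation theorem of Waldhausen and Cisinski, it is enough to strictify a single morphism whose source is already strict. This is a lifting problem against a surjection of coendomorphism operads, and cofibrancy solves it.
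\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Rectification of algebras and coalgebras}
An algebraic structure on a chain complex can be given strictly, by operations satisfying equations, or homotopy coherently, inside the derived $\infty$-category $\bD$ of the ground field. A rectification theorem says that the two notions have the same homotopy theory. For algebras, one proves this by comparing the free algebra monads on the two sides; see \cite[Section 4.1.8]{HA} and \cite{Hau19}. For coalgebras this method is not available, because cofree coalgebras are too hard to compute.

\medskip

Petersen, Roca i Lucio and Yalin \cite{PRY} took up this problem, following a conjecture of Le Grignou and Lejay \cite{LL18}. They define an $\infty$-category $\Coalg$ of coalgebras over any $\infty$-operad $\iP$ enriched in $\bD$, and compare it with strict coalgebras by induction over the cells of a cofibrant model of $\iP$. Their argument first treats coalgebras over an endofunctor, using the Barwick--Kan model structure on relative categories. It then has to show that localization commutes with the pullbacks and towers of categories produced by cell attachments.

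\subsection{Main results}
We give a direct proof of their main theorem, \cite[Theorem C]{PRY}. Write $\mathsf W$ for the class of quasi-isomorphisms.

\begin{theoremintro}\label{thm:A}
Let $\cP$ be a cofibrant dg operad over a field $\kk$, and let $\iP$ be the induced $\infty$-operad enriched in $\bD=\bD(\kk)$. The comparison functor $\Phi\colon\Pcoalg\to\Coalg$ induces an equivalence of $\infty$-categories
\[
\Pcoalg\,\loc\simeq\Coalg .
\]
\end{theoremintro}

The field has any characteristic, the complexes are unbounded, and $\cP$ may have operations in every arity $n\geq0$. The functor $\Phi$ is constructed in Section \ref{sec:comparison}. We deduce Theorem \ref{thm:A} from the following statement, which concerns one morphism at a time.

\begin{theoremintro}\label{thm:B}
Let $\cP$ be a cofibrant dg operad and let $C$ be a dg $\cP$-coalgebra. Every morphism $\Phi C\to Y$ in $\Coalg$ is equivalent, as an object under $\Phi C$, to the image of a morphism $C\to V$ of dg $\cP$-coalgebras.
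\end{theoremintro}

\subsection{Outline of the proof}
There are three steps.
\begin{enumerate}
\item Dg $\cP$-coalgebras form a category of cofibrant objects. Finite colimits on both sides of $\Phi$ are computed on underlying complexes, so the approximation theorem reduces Theorem \ref{thm:A} to Theorem \ref{thm:B}.
\item An injection of complexes $f\colon C\to V$ has a coendomorphism operad $\coEnd_f$, which classifies strict coalgebra structures on $f$. We check that the same operad classifies homotopy coherent structures on $f$.
\item The projection $\coEnd_f\to\coEnd_C$ is surjective. Since $\cP$ is cofibrant, a lift of $\cP\to\coEnd_C$ up to homotopy can be deformed to a strict lift. This is Theorem \ref{thm:B}.
\end{enumerate}
Neither cofree coalgebras nor a model structure on coalgebras are needed.

\subsection{Earlier work}
The approximation theorem goes back to Waldhausen \cite{Wal85}, and the form used here is due to Cisinski \cite[Section 7.6]{Cis19}. We prove it in the appendix. The technique of lifting a cofibrant operad through endomorphism operads of diagrams comes from Rezk \cite{Rez96}, Berger--Moerdijk \cite{BM03} and Fresse \cite{Fre10}. The closest result in this direction is due to Yalin \cite{Yal16}, who describes the classifying space of strict algebras over a cofibrant prop in terms of mapping spaces into endomorphism props. Endomorphism $\infty$-operads were studied by Haugseng \cite{Hau19}, and a description of coalgebra structures by a coendomorphism $\infty$-operad is anticipated in a remark of \cite[Section 3.2]{PRY}. The use of pro-objects comes from Heuts \cite{Heu24} and \cite{PRY}.

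\medskip

Apart from foundations, we quote three results, none of which is about coalgebras: the rectification of dg \emph{operads} (Theorem \ref{thm:operads}), which is also an input to \cite{PRY}; Lurie's universal property of endomorphism objects (Theorem \ref{thm:lurie}); and the existence of finite colimits in the localization of a category of cofibrant objects (Theorem \ref{thm:cof}). From \cite{PRY} we take only the definition of $\Coalg$.

\begin{remark}
The inductive step in \cite[Section 4.4.2]{PRY} asserts that restriction along a generating cofibration of operads is fully faithful on $\infty$-categories of coalgebras. For a cell of arity one attached along a generator $x$ of degree zero, this is the functor $\bD(\kk)\to\bD(\kk[x])$ which lets $x$ act by zero. It is not fully faithful, since $\mathrm{Ext}^1_{\kk[x]}(\kk,\kk)\neq0$. Nothing of this kind is used below.
\end{remark}

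\subsection*{Conventions}
\begin{itemize}
\item We write $\Ch$ for the category of chain complexes over $\kk$, with internal hom $[-,-]$, and $\Chf$ for the complexes of finite total dimension. The symmetric monoidal localization functor is $\gamma\colon\Ch\to\bD$.
\item We write $\sSeq$ and $\Op$ for the categories of dg symmetric sequences and dg operads, and $\cc$ for the composition product. The category $\sSeq$ has the projective model structure. The category $\Op$ has the semi-model structure of \cite[Chapter 12]{Fre09}: weak equivalences are quasi-isomorphisms, fibrations are surjections, and the lifting and factorization axioms hold for maps with cofibrant source. Cofibrant replacement is functorial, and a cofibrant operad is cofibrant as a symmetric sequence.
\item A \emph{tensor category} is a cocomplete symmetric monoidal $\infty$-category whose tensor product preserves colimits in each variable. A \emph{tensor functor} is a symmetric monoidal functor which preserves colimits.
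\item Cocompletions of large categories may be formed in a larger universe, where they are presentable. This does not change the categories of coalgebras defined below.
\end{itemize}

\section{Point-set coalgebras}

This section takes place entirely in chain complexes. We record two surjectivity properties of coendomorphism operads, and use one of them to factor morphisms of coalgebras.

\subsection{Coendomorphism operads of diagrams}
For complexes $V$ and $W$, let $H(V,W)$ be the symmetric sequence with
\[
H(V,W)(n)=[V,W^{\otimes n}].
\]
Then $\coEnd_V=H(V,V)$ is a dg operad under composition, and a \emph{dg $\cP$-coalgebra} is a complex $V$ with a morphism $\cP\to\coEnd_V$.

\begin{definition}[Coendomorphism operad of a diagram]
Let $X$ be a string of chain maps $f_j\colon X_{j-1}\to X_j$, for $1\leq j\leq r$. The operad $\coEnd_X\subseteq\prod_j\coEnd_{X_j}$ consists in arity $n$ of the tuples $(a_0,\dots,a_r)$ such that $a_jf_j=f_j^{\otimes n}a_{j-1}$ for all $j$.
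\end{definition}

A morphism $\cP\to\coEnd_X$ is thus a choice of $\cP$-coalgebra structures on the $X_j$ for which the $f_j$ are morphisms of coalgebras. For a single map $f\colon C\to V$, we have a pullback of symmetric sequences
\begin{equation}\label{eq:pullback}
\coEnd_f=H(C,C)\times_{H(C,V)}H(V,V).
\end{equation}

\begin{lemma}\label{lem:surj}\leavevmode
\begin{enumerate}
\item If $f\colon C\to V$ is injective, then \eqref{eq:pullback} is a homotopy pullback and the projection $\coEnd_f\to\coEnd_C$ is surjective.
\item If $i\colon C\to Z$ is injective and $p\colon Z\to V$ is a surjective quasi-isomorphism, then the projection $\coEnd_{(i,p)}\to\coEnd_{pi}$ is a surjective quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $f$ splits as a graded map, so $H(V,V)\to H(C,V)$ is surjective. Both claims follow.

(2) In arity $n$, the projection is the base change of
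\[
[Z,Z^{\otimes n}]\longrightarrow[C,Z^{\otimes n}]\times_{[C,V^{\otimes n}]}[Z,V^{\otimes n}]
\]
along $(a,b)\mapsto(i^{\otimes n}a,\,bp)$. The displayed map is surjective because $i$ and $p^{\otimes n}$ split as graded maps. Its kernel is $[Z/C,\ker p^{\otimes n}]$, which is acyclic because $\ker p^{\otimes n}$ is contractible.
\end{proof}

\subsection{Coalgebras form a category of cofibrant objects}
The axioms for such a category are recalled in Definition \ref{def:cof}.

\begin{proposition}\label{prop:cof}
Let $\cP$ be a cofibrant dg operad. Colimits in $\Pcoalg$ are computed in $\Ch$. With the injections as cofibrations and the quasi-isomorphisms as weak equivalences, $\Pcoalg$ is a category of cofibrant objects.
\end{proposition}

\begin{proof}
Let $C$ be the colimit in $\Ch$ of a diagram of coalgebras $C_j$. Each element of $\cP(n)$ gives compatible maps $C_j\to C_j^{\otimes n}\to C^{\otimes n}$, hence a map $C\to C^{\otimes n}$. These maps define a coalgebra structure with the required universal property, as one checks on each $C_j$.

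All the axioms except factorization are now inherited from $\Ch$. Given a morphism of coalgebras $C\to V$, factor it in $\Ch$ as an injection $i$ followed by a surjective quasi-isomorphism $p$. By Lemma \ref{lem:surj}(2) and cofibrancy, the structure map $\cP\to\coEnd_{pi}$ lifts to $\coEnd_{(i,p)}$. This makes $i$ and $p$ morphisms of coalgebras.
\end{proof}

\section{\texorpdfstring{$\infty$}{Infinity}-categorical coalgebras and the comparison functor}

Here we set up the objects which appear in Theorem \ref{thm:A}. Strict and homotopy coherent coalgebras are both modules over an operad in a category of ind-objects, and $\Phi$ is obtained by comparing these two categories.

\subsection{Actions of symmetric sequences}
For a tensor category $\mathbf V$, the $\infty$-category $\bSeq(\mathbf V)$ of symmetric sequences is monoidal under the composition product \cite[Section 4.1.2]{Bra17}. This structure is functorial for tensor functors \cite[Section 1.1]{Ara26}, and it is the classical one when $\mathbf V$ is a $1$-category. The sequences concentrated in arity zero form a left ideal. A tensor functor $\delta\colon\mathbf V\to\mathbf V'$ therefore gives an action of $\bSeq(\mathbf V)$ on $\mathbf V'$, with
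\begin{equation}\label{eq:action}
M\cc X=\bigoplus_{n\geq0}\big(\delta M(n)\otimes X^{\otimes n}\big)_{\Sy_n},
\end{equation}
and a commutative square of tensor functors gives a morphism of actions. We abbreviate $\bSeq=\bSeq(\bD)$, and write $\bOp=\Alg(\bSeq)$ for the $\infty$-category of $\infty$-operads enriched in $\bD$.

\subsection{Coalgebras as modules}
Linear duality on $\Chf$, and on the compact objects $\bD^\omega$ of $\bD$, extends to tensor functors
\[
\delta\colon\Ch=\Ind(\Chf)\longrightarrow\sE:=\Ind(\Ch^\op),
\qquad
\delta\colon\bD=\Ind(\bD^\omega)\longrightarrow\bE:=\Ind(\bD^\op).
\]
Hence $\sSeq$ acts on $\sE$ and $\bSeq$ acts on $\bE$. We write $c$ for the inclusions $\Ch^\op\subset\sE$ and $\bD^\op\subset\bE$, and call the objects in their images \emph{constant}.

\begin{definition}[$\iP$-coalgebras]\label{def:coalg}
For $\iP\in\bOp$, the $\infty$-category $\Coalg$ is the opposite of the full subcategory of $\LMod_\iP(\bE)$ spanned by the modules whose underlying object is constant.
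\end{definition}

This is the definition of \cite[Section 3.2]{PRY}, written in $\bE=\mathbf{pro}(\bD)^\op$. Indeed, the pro dual Schur functor $\widehat{\mathbf S}^c_{\mathrm{pro}}(M)$ used there is determined by three requirements. It preserves cofiltered limits, it turns filtered colimits in $M$ into limits, and for compact $M$ it sends $V\in\bD$ to $\prod_n[M(n),V^{\otimes n}]^{\Sy_n}$. The opposite of $M\cc-$ satisfies the first two by \eqref{eq:action}. For the third, duality gives
\[
\Map_{\bE}(M\cc cV,cY)\simeq\Map_{\bD}\Big(Y,\prod_n[M(n),V^{\otimes n}]^{\Sy_n}\Big).
\]
Moreover $M\cc cV$ is constant for compact $M$, because such an $M$ is built by finite colimits and retracts from the free sequences $\kk[\Sy_n][d]$. The monoidal constraint of $\widehat{\mathbf S}^c_{\mathrm{pro}}$ is obtained by expanding tensor powers, and is the associativity constraint of \eqref{eq:action}; the action supplies its higher coherences, which \cite{PRY} leaves implicit. So $\LMod_\iP(\bE)^\op$ is the $\infty$-category of coalgebras over the comonad $\widehat{\mathbf S}^c_{\mathrm{pro}}(\iP)$, and Definition \ref{def:coalg} is its pullback along $\bD\subset\mathbf{pro}(\bD)$.

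\begin{lemma}\label{lem:colimits}
The $\infty$-category $\Coalg$ has finite colimits. The forgetful functor to $\bD$ preserves them and is conservative.
\end{lemma}

\begin{proof}
The functor $\LMod_\iP(\bE)\to\bE$ is conservative and creates limits \cite[Section 4.2.3]{HA}, and $c\colon\bD^\op\to\bE$ preserves finite limits.
\end{proof}

Strict coalgebras have the same description. For $K\in\Chf$, a map $\delta K\otimes(cW)^{\otimes n}\to cV$ is a chain map $V\to K^\vee\otimes W^{\otimes n}$, that is, a chain map $K\to[V,W^{\otimes n}]$. Passing to colimits, we get natural bijections
\begin{equation}\label{eq:strict}
\Hom_{\sSeq}\big(N,H(V,W)\big)\cong\Hom_{\sE}(N\cc cW,cV).
\end{equation}
Thus $\coEnd_V$ is the endomorphism object of $cV$, and $\Pcoalg$ is the opposite of the category of $\cP$-modules in $\sE$ whose underlying object is constant.

\subsection{The comparison functor}\label{sec:comparison}
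A \emph{lax morphism of actions} is a map of $\infty$-operads over Lurie's operad $\mathcal{LM}$. It carries algebras to algebras and modules to modules.

\begin{lemma}\label{lem:gamma}
Localization extends to a lax morphism of actions $\gamma\colon(\sSeq,\sE)\to(\bSeq,\bE)$, given aritywise on $\sSeq$ and satisfying $\gamma c\simeq c\gamma$. For $X$ in $\sSeq$ or in $\sE$, the structure map
\begin{equation}\label{eq:lax}
\gamma M\cc\gamma X\longrightarrow\gamma(M\cc X)
\end{equation}
is the canonical map from homotopy orbits to orbits.
\end{lemma}

\begin{proof}
For an additive symmetric monoidal category $\mathsf A$, let $\PS(\mathsf A)$ be the tensor category of presheaves of spaces which send finite sums to products. A tensor functor out of $\PS(\mathsf A)$ is the same as a symmetric monoidal functor out of $\mathsf A$ which preserves finite sums \cite[Proposition 4.8.1.10]{HA}. This gives a commutative diagram of tensor functors
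\[
\begin{tikzcd}
\Ch \arrow[d,"\delta"'] & \PS(\Chf) \arrow[l] \arrow[r] \arrow[d] & \bD \arrow[d,"\delta"]\\
\sE & \PS(\Ch^\op) \arrow[l] \arrow[r] & \bE .
\end{tikzcd}
\]
The leftward arrows extend the inclusions, the rightward arrows extend localization, and the middle arrow extends duality. Each square is a morphism of actions. The leftward arrows have as right adjoints the inclusions $\Ind\subset\PS$, and these form a lax morphism of actions by \cite[Corollary 7.3.2.7]{HA}. Define $\gamma$ to be its composite with the right-hand square.

The inclusions $\Ind\subset\PS$ preserve filtered colimits. So the underlying functors of $\gamma$ are the ind-extensions of localization on $\Chf$ and on $\Ch^\op$, and the first of these is localization on $\Ch$. The inclusions also preserve sums and tensor products, and commute with the vertical arrows. Hence they preserve everything in \eqref{eq:action} except the orbits. Their lax structure map is the unit of the adjunction, which compares the orbits formed in $\PS$ with those formed in $\Ind$. This gives the last claim.
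\end{proof}

In particular, \eqref{eq:lax} is an equivalence if $M=\kk[\Sy_n][d]$, or if $M$ is cofibrant and $X\in\sSeq$. Every dg operad $\cP$ induces an $\infty$-operad $\iP=\gamma\cP$, and applying $\gamma$ to modules defines the \emph{comparison functor}
\[
\Phi\colon\Pcoalg\longrightarrow\Coalg .
\]
It lies over $\gamma\colon\Ch\to\bD$, and is compatible with restriction along morphisms of operads.

\subsection{Point-set models for operads}
The cofibrant symmetric sequences form a monoidal subcategory $\sSeq^{\mathrm{cof}}$, on which $\cc$ preserves quasi-isomorphisms. The following rectification theorem is of the classical, monadic kind. It is the projective case of the theorem on chain models for operads in \cite[Section 4]{BCN}.

\begin{theorem}[Brantner--Campos--Nuiten]\label{thm:operads}
The monoidal localization functor of $\sSeq^{\mathrm{cof}}$ induces an equivalence $\Alg(\sSeq^{\mathrm{cof}})\loc\simeq\Alg(\sSeq^{\mathrm{cof}}\loc)$.
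\end{theorem}

By Lemma \ref{lem:gamma}, the localization $\gamma\colon\sSeq^{\mathrm{cof}}\to\bSeq$ is strong monoidal, so it is the monoidal localization \cite[Proposition 4.1.7.4]{HA}. Using cofibrant replacement of operads, we conclude that $\gamma$ induces an equivalence $\Op\loc\simeq\bOp$. We need only the following consequence, which is the usual homotopy lifting property.

\begin{lemma}\label{lem:lifting}
Let $\cP$ be a cofibrant dg operad, let $q\colon\cQ'\to\cQ$ be a surjection of dg operads, and let $u\colon\cP\to\cQ$ be a morphism. Every component of the homotopy fibre of
\[
\Map_{\bOp}(\gamma\cP,\gamma\cQ')\longrightarrow\Map_{\bOp}(\gamma\cP,\gamma\cQ)
\]
over $\gamma u$ contains the point defined by a morphism $v\colon\cP\to\cQ'$ with $qv=u$.
\end{lemma}

\begin{proof}
Choose a cosimplicial frame $\cP^\bullet$ with $\cP^0=\cP$, and put $h=\Hom_{\Op}(\cP^\bullet,-)$. The functor $h$ sends fibrations to Kan fibrations and acyclic fibrations to acyclic Kan fibrations \cite[Section 5.4]{Hov99}. These facts involve only cofibrations between cofibrant objects, so they hold in the semi-model category $\Op$. All operads are fibrant, so $h$ preserves weak equivalences: replace the source by a cofibrant operad and apply Ken Brown's lemma.

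As a functor to spaces, $h$ is the colimit of the functors $\Hom_{\Op}(\cP^n,-)$. For any functor $G$ from $\Op\loc$ to spaces, we therefore have $\Map(h,G)\simeq\lim_{\Delta}G(\cP^\bullet)\simeq G(\cP)$. By the Yoneda lemma, $h\simeq\Map_{\bOp}(\gamma\cP,\gamma(-))$. The homotopy fibre in question is thus the fibre of the Kan fibration $h(q)$ over $u$, whose vertices are the strict lifts of $u$.
\end{proof}

\section{Rectification by approximation}

We now prove the two main theorems. The remaining ingredient is that strict coendomorphism operads keep their universal property after localization.

\subsection{Classifying homotopy coherent structures}
We use the following result, \cite[Corollaries 4.7.1.40--4.7.1.42]{HA}.

\begin{theorem}[Lurie]\label{thm:lurie}
Let a monoidal $\infty$-category $\mathbf S$ act on an $\infty$-category $\mathbf M$, and let $X\in\mathbf M$ be a module over $A\in\Alg(\mathbf S)$. Suppose that the action induces an equivalence $\Map_{\mathbf S}(M,A)\to\Map_{\mathbf M}(M\otimes X,X)$ for every $M\in\mathbf S$. Then, for every $B\in\Alg(\mathbf S)$, restriction of scalars is an equivalence from $\Map_{\Alg(\mathbf S)}(B,A)$ to the space of $B$-module structures on $X$.
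\end{theorem}

Write $\bc V=c\gamma V\in\bE$ for a complex $V$. Applying $\gamma$ to \eqref{eq:strict} and composing with \eqref{eq:lax} gives maps $\Hom(N,H(V,W))\to\Map(\gamma N\cc\bc W,\bc V)$, natural in $N$, $V$ and $W$. By the Yoneda lemma, they extend uniquely to natural maps
\[
\theta\colon\Map_{\bSeq}\big(M,\gamma H(V,W)\big)\longrightarrow\Map_{\bE}(M\cc\bc W,\bc V),
\qquad M\in\bSeq .
\]

\begin{lemma}\label{lem:theta}
The map $\theta$ is an equivalence.
\end{lemma}

\begin{proof}
Both sides send colimits in $M$ to limits. The sequences $\kk[\Sy_n][d]$, for $n\geq0$ and $d\in\mathbb Z$, generate the stable $\infty$-category $\bSeq$ under colimits and are closed under shifts. It therefore suffices to show that $\theta$ is bijective on $\pi_0$ for these sequences. For $M=\kk[\Sy_n][d]$, the map \eqref{eq:lax} identifies $M\cc\bc W$ with $\bc(W^{\otimes n}[-d])$. Both sets of components are then the set of homotopy classes of chain maps $V\to W^{\otimes n}$ of degree $d$, and $\theta$ is the identity on representatives.
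\end{proof}

For a complex $C$, let $\Str(C)$ be the space of $\iP$-coalgebra structures on $C$, that is, the fibre of $\Coalg\to\bD$ over $\gamma C$. For a chain map $f$, let $\Str(f)$ be the fibre of $\Coalg^{\Delta^1}\to\bD^{\Delta^1}$ over $\gamma f$.

\begin{proposition}\label{prop:classify}
Let $\cP$ be a dg operad and let $f\colon C\to V$ be an injection of complexes. There is a commutative diagram
\[
\begin{tikzcd}
\Hom_{\Op}(\cP,\coEnd_f) \arrow[r,"\gamma"] \arrow[d]
& \Map_{\bOp}(\iP,\gamma\,\coEnd_f) \arrow[r,"\simeq"] \arrow[d]
& \Str(f) \arrow[d]\\
\Hom_{\Op}(\cP,\coEnd_C) \arrow[r,"\gamma"]
& \Map_{\bOp}(\iP,\gamma\,\coEnd_C) \arrow[r,"\simeq"]
& \Str(C)
\end{tikzcd}
\]
in which the horizontal composites are given by $\Phi$.
\end{proposition}

\begin{proof}
Let $\bSeq$ act objectwise on $\bE^{\Delta^1}$. Then $\Str(C)$ and $\Str(f)$ are the spaces of $\iP$-module structures on $\bc C\in\bE$ and on the arrow $\bc f\colon\bc V\to\bc C$. Applying $\gamma$ to the tautological strict actions makes $\bc C$ a module over $\gamma\,\coEnd_C$, and $\bc f$ a module over $\gamma\,\coEnd_f$. Restriction of scalars defines the right-hand horizontal maps. The diagram commutes and has the stated composites, because $\gamma$ is compatible with restriction of scalars and with evaluation at an end of an arrow.

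It remains to verify the hypothesis of Theorem \ref{thm:lurie}. For $\bc C$, it is Lemma \ref{lem:theta}. For $\bc f$, the space $\Map(M\cc\bc f,\bc f)$ is the pullback
\[
\Map(M\cc\bc C,\bc C)\times_{\Map(M\cc\bc V,\bc C)}\Map(M\cc\bc V,\bc V).
\]
By Lemma \ref{lem:theta} and the naturality of $\theta$, the map induced by the action is obtained by applying $\Map(M,-)$ to
\[
\gamma\,\coEnd_f\longrightarrow\gamma H(C,C)\times_{\gamma H(C,V)}\gamma H(V,V).
\]
This is an equivalence by Lemma \ref{lem:surj}(1).
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Let $u\colon\cP\to\coEnd_C$ be the structure map of $C$, and let $g\colon\Phi C\to Y$ be a morphism in $\Coalg$. Represent the underlying morphism of $g$ by a chain map out of $C$, and pass to its mapping cylinder. This identifies the underlying morphism, as an object under $\gamma C$, with $\gamma f$ for an injection $f\colon C\to V$.

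Now $g$ defines a point in the homotopy fibre of $\Str(f)\to\Str(C)$ over $\Phi C$. By Proposition \ref{prop:classify}, this is the homotopy fibre of
\[
\Map_{\bOp}(\iP,\gamma\,\coEnd_f)\longrightarrow\Map_{\bOp}(\iP,\gamma\,\coEnd_C)
\]
over $\gamma u$. The map $\coEnd_f\to\coEnd_C$ is surjective by Lemma \ref{lem:surj}(1). By Lemma \ref{lem:lifting}, our point is joined by a path in the homotopy fibre to a strict lift $v\colon\cP\to\coEnd_f$ of $u$. The lift $v$ makes $V$ a dg $\cP$-coalgebra and $f$ a morphism out of the given coalgebra $C$. The path is an equivalence between $\Phi f$ and $g$ under $\Phi C$. \qed

\subsection{Proof of Theorem \ref{thm:A}}
We apply Theorem \ref{thm:approx} to $\Phi$. Its source is a category of cofibrant objects by Proposition \ref{prop:cof}, and its target has finite colimits by Lemma \ref{lem:colimits}. By the same two results, conditions (i) and (ii) can be checked on underlying complexes. They hold there because $\gamma\colon\Ch\to\bD$ preserves the zero object and pushouts along injections, and inverts exactly the quasi-isomorphisms. Condition (iii) is Theorem \ref{thm:B}. \qed

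\appendix

\section{The approximation theorem}

This appendix states the categorical criterion used above and recalls why it holds.

\begin{definition}[Category of cofibrant objects]\label{def:cof}
A \emph{category of cofibrant objects} is a category $\mathsf C$ with an initial object and two classes of maps, the weak equivalences $\mathsf W$ and the cofibrations. Both classes contain the isomorphisms and are closed under composition, and:
\begin{itemize}
\item weak equivalences satisfy two-out-of-three;
\item every map out of the initial object is a cofibration;
\item pushouts along cofibrations exist, and both cofibrations and acyclic cofibrations are stable under pushout;
\item every map factors as a cofibration followed by a weak equivalence.
\end{itemize}
\end{definition}

The next statement combines the duals of \cite[Theorem 1]{Bro73} and \cite[Proposition 7.5.6]{Cis19}.

\begin{theorem}[Brown, Cisinski]\label{thm:cof}
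Let $\mathsf C$ be a category of cofibrant objects. Every morphism of $\mathsf C\loc$ is homotopic to $s^{-1}f$, with $f$ in $\mathsf C$ and $s$ in $\mathsf W$. The $\infty$-category $\mathsf C\loc$ has finite colimits. If a functor from $\mathsf C$ to a finitely cocomplete $\infty$-category inverts $\mathsf W$ and preserves the initial object and pushouts along cofibrations, then the induced functor on $\mathsf C\loc$ preserves finite colimits.
\end{theorem}

\begin{theorem}[Approximation]\label{thm:approx}
Let $\mathsf C$ be a category of cofibrant objects, let $\mathbf B$ be an $\infty$-category with finite colimits, and let $F\colon\mathsf C\to\mathbf B$ be a functor such that:
\begin{enumerate}
\item[(i)] $F$ preserves the initial object and pushouts along cofibrations;
\item[(ii)] a morphism of $\mathsf C$ is a weak equivalence if and only if $F$ inverts it;
\item[(iii)] every morphism $FC\to Y$ is equivalent under $FC$ to the image of a morphism $C\to V$.
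\end{enumerate}
Then $F$ induces an equivalence $\mathsf C\loc\simeq\mathbf B$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:cof}, the induced functor $F\colon\mathsf C\loc\to\mathbf B$ preserves finite colimits and is conservative. It is essentially surjective, by (iii) applied to the initial object.

We claim that for all morphisms $X\leftarrow A\to Y$ in $\mathsf C\loc$, the map
\begin{equation}\label{eq:under}
\Map_{A/}(X,Y)\longrightarrow\Map_{FA/}(FX,FY)
\end{equation}
is surjective on $\pi_0$. Let $\varphi\colon FX\to FY$ be a morphism under $FA$, and apply (iii) to $(\varphi,\mathrm{id})\colon F(X\sqcup_AY)\to FY$. We obtain morphisms $x\colon X\to Z$ and $y\colon Y\to Z$ under $A$, and an equivalence $e\colon FZ\to FY$, such that $e\circ Fx\simeq\varphi$ and $e\circ Fy\simeq\mathrm{id}$ under $FA$. Since $F$ is conservative, $y$ is invertible. Then $F(y^{-1}x)\simeq\varphi$ under $FA$, which proves the claim.

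Now let $n\geq0$, and take $A=S^{n-1}\otimes X$ with its projection to $X$, where $S^{-1}=\emptyset$. This is a finite colimit, so $FA\simeq S^{n-1}\otimes FX$. A morphism $A\to Y$ is a map $S^{n-1}\to\Map(X,Y)$, and \eqref{eq:under} compares its extensions over the $n$-disk with those of its image in $\Map(FX,FY)$. The claim therefore says that every map from $S^{n-1}$ to a homotopy fibre of $\Map(X,Y)\to\Map(FX,FY)$ extends over the disk. These fibres are thus contractible, and $F$ is fully faithful.
\end{proof}

\end{document}
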